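\documentclass[11pt,leqno]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proofs}{\noindent{\bf Proof.}\hspace*{1em}}{\nolinebreak\hfill$\Box$\bigskip}
\newcommand{\fav}{\mathit{fav}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{No Hiding Place on the Line: A Quantitative Moulin Theorem\\ for Societies with Single-Peaked Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Whether complexity can shield single-peaked elections from manipulation has been studied one rule at a time, in the worst case. We prove an average-case theorem that covers every voting rule. Under the standard models of random single-peaked electorates, either some voter gains from a random lie with inverse-polynomial probability, or the rule is close to one at which a manipulation rarely even exists. The rules of the second kind are characterized, with bounds polynomial in the numbers of voters and candidates. They are not just Moulin's generalized medians. In the anonymous case they are medians in which the number of phantom voters at a candidate may be negative, and this larger class is necessary: some rules are manipulable with exponentially small probability and yet are far from every strategyproof rule.
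\end{abstract}

\section{Introduction}\label{sec:intro}

A voter manipulates an election when she obtains a winner she likes better by misreporting her preferences. Bartholdi, Tovey, and Trick~\cite{BTT89} proposed to defend against this by choosing rules for which a profitable lie is hard to compute. Two lines of research have questioned that defense.

The first asks what happens on typical inputs. The quantitative Gibbard--Satterthwaite theorems~\cite{FKKN11,IKM12,MR15} show that every rule far from the strategyproof ones can be manipulated by a random lie with inverse-polynomial probability. These theorems cover all rules, but they assume that the votes are uniformly random rankings. Friedgut et al.~\cite{FKKN11} name this assumption as a reason why the complexity defense might survive in real electorates.

The second line asks what happens when preferences are structured. Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe~\cite{FHHR11} showed that many NP-hardness shields disappear when the electorate is single-peaked, that is, organized along one axis. Their electorates are more realistic, but their results concern particular rules, and they point both ways. Weighted manipulation stays NP-hard for four-candidate Borda~\cite{FHHR11} and for single transferable vote~\cite{Wal07}, and there is an artificial system for which single-peakedness creates hardness~\cite{FHHR11}.

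This leaves open whether \emph{some} rule, perhaps one not yet invented, can use complexity to hide its manipulations from a typical single-peaked electorate. The Gibbard--Satterthwaite theorems do not apply, since on this domain Moulin's generalized medians~\cite{Mou80} are strategyproof. What is needed is a stable form of Moulin's characterization. We provide one. Our contributions are as follows.

\begin{enumerate}
\item In Theorem~\ref{t:main} we characterize the rules for which random lies rarely pay. They are the rules close to what we call a \emph{cut rule} whose decisions are rarely incoherent. The bounds are polynomial in the number $n$ of voters and the number $m$ of candidates. Nothing is assumed about the rule. The voters are independent, and their distributions may differ and need only satisfy a condition on triples of candidates. The condition holds for the uniform single-peaked model, the random-peak model, Euclidean models, and random perturbations of an arbitrary single-peaked profile.

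\item In Corollary~\ref{c:shield} we deduce that every rule is either manipulable by guessing, with inverse-polynomial probability, or close to a rule at which bounded coalitions rarely have any manipulation at all, whatever their computing power.

\item In Section~\ref{sec:distance} we show that the literal analogue of the quantitative Gibbard--Satterthwaite theorem is false. For uniformly random single-peaked votes and $n=\Theta(m)$, there is a simple rule that is manipulable with probability $e^{-\Omega(\sqrt m)}$ and that disagrees with every strategyproof rule on at least an eighth of the profiles. For each fixed $m$, in contrast, closeness to Moulin's rules does follow.
\end{enumerate}

We discuss earlier work in Section~\ref{sec:related}, but one point about scope belongs here. As in~\cite{FKKN11,IKM12,MR15}, our theorem says that manipulation is easy with nonnegligible probability, not that it is easy on all or most inputs. It is therefore consistent with the worst-case hardness results above.

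\section{Preliminaries}\label{sec:prelims}

\noindent\textbf{Elections and Single-Peaked Preferences.}\quad
The candidate set is $C=\{1,\ldots,m\}$, $m\ge2$, and the societal axis is the usual order on $C$. A \emph{vote} $u$ is a strict linear order $\succ_u$ on $C$. It is \emph{single-peaked}~\cite{Bla48} if, whenever $a<c<b$, we have $c\succ_u a$ or $c\succ_u b$. Let $D$ be the set of single-peaked votes. As in~\cite{Wal07,FHHR11}, all votes, sincere or not, belong to $D$. For nonempty $A\subseteq C$, let $\fav(u,A)$ be the member of $A$ that $u$ ranks highest. The \emph{peak} of $u$ is $\fav(u,C)$. We use three immediate consequences of the definition.
\begin{description}
\item[(S1)] If $a<b<c$, then $a\succ_u b$ implies $b\succ_u c$, and $c\succ_u b$ implies $b\succ_u a$.
\item[(S2)] If $a<b$ are consecutive members of $A$, then $\fav(u,A)\ge b$ if and only if $b\succ_u a$.
\item[(S3)] If $a<c<b$ and $u$ ranks $c$ above both $a$ and $b$, then every $x\succeq_u c$ satisfies $a<x<b$.
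\end{description}
A \emph{profile} is a tuple $v=(v_1,\ldots,v_n)\in D^n$, and $(u,v_{-i})$ is $v$ with $v_i$ replaced by $u$. A \emph{rule} is any function $f:D^n\to C$. Thus tie-breaking and voter weights are part of the rule. A rule is \emph{anonymous} if permuting the votes does not change the winner. For $a<b$, the vector $y^{ab}(v)\in\{0,1\}^n$ has $i$th bit $1$ exactly if $b\succ_{v_i}a$. A function on $\{0,1\}^n$ is \emph{monotone} if it is nondecreasing in each coordinate.

\bigskip
\noindent\textbf{Random Electorates.}\quad
Voter $i$'s vote is drawn from a distribution $\mu_i$ on $D$, independently of the other votes. Unless we say otherwise, probabilities refer to such a random profile. Rules $f$ and $g$ are \emph{$\eta$-close} if $\Pr[f(v)\ne g(v)]\le\eta$.

\begin{definition}\label{d:conn}
Let $0<\beta\le1$. A distribution $\mu$ on $D$ is \emph{$\beta$-connected} if for all $a<c<b$,
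\[
\min\{\mu(c\succ a\succ b),\ \mu(c\succ b\succ a)\}\ \ge\ \beta\,\mu(a\succ b)\,\mu(b\succ a).
\]
\end{definition}

In words, if a voter may well side with either of $a$ and $b$, then she may well do so while preferring a given compromise to both. Individual votes, and even individual peaks, are allowed to be exponentially unlikely. This matters for the first of the following models.

\begin{lemma}\label{l:models}
\begin{enumerate}
\item The uniform distribution on $D$~\cite{Wal15} is $1/(2m)$-connected.
\item The \emph{random-peak distribution}~\cite{Con09} picks a uniform peak and then repeatedly appends the nearest unranked candidate on the left or on the right, tossing a fair coin when both exist. It is $1/m^2$-connected.
\item Start with any distribution on $D$, for example one fixed vote, and with probability $\rho>0$ replace the vote by a random-peak vote. The result is $\rho/m^2$-connected.
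\item Let the candidates be points of $[0,1]$ at mutual distance at least $d$, and let a voter rank them by distance from a random point whose density is at least $\rho>0$ throughout $[0,1]$. The result is $\rho d$-connected.
\end{enumerate}
\end{lemma}

\begin{proofs}
Fix $a<c<b$. For part~1, build the vote from the bottom with $m-1$ fair coins, each of which selects the leftmost (L) or the rightmost (R) remaining candidate. Put $s=a$, $t=m+1-b$, and $N=s+t-1\le m-2$. By symmetry assume $s\ge t$. We have $b\succ a$ exactly if at least $s$ of the first $N$ coins show L. Hence
\[
\mu(b\succ a)\le t\binom Ns2^{-N}\le s\binom Ns2^{-N}=N\binom{N-1}{s-1}2^{-N}.
\]
If exactly $s-1$ of the first $N-1$ coins show L and the next two show LR or RL, then $c\succ b\succ a$ or $c\succ a\succ b$, respectively. Each of these two events has probability $\binom{N-1}{s-1}2^{-N-1}\ge\mu(b\succ a)/(2m)$.

For part~2, the peak is $\lfloor(a+b)/2\rfloor$ with probability $1/m$. Given that, the top $b-a-1$ candidates are exactly those strictly between $a$ and $b$ with probability at least $1/m$, because this probability is the largest one in a binomial distribution with fewer than $m$ trials. Then $a$ and $b$ follow, in either prescribed order, with probability at least $1/4$. So the minimum in Definition~\ref{d:conn} is at least $1/(4m^2)$, while $\mu(a\succ b)\mu(b\succ a)\le1/4$. The same estimate gives part~3. In part~4, each of the two orders arises from an interval of positions of length at least $d/2$.
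\end{proofs}

\noindent\textbf{Manipulation.}\quad
A nonempty set of voters \emph{can manipulate} $f$ at $v$ if its members can change their votes so that each of them, judged by her vote in $v$, strictly prefers the new winner to $f(v)$. A rule is \emph{strategyproof} if no single voter can manipulate it at any profile. Following~\cite{FKKN11}, the \emph{manipulation power} of voter $i$ is
\[
M_i(f)=\Pr\bigl[f(u,v_{-i})\succ_{v_i}f(v)\bigr],
\]
where $u$ is a fresh sample from $\mu_i$. Let $M(f)=\max_iM_i(f)$. So $M_i(f)$ is the success probability of a very simple attack: draw one random ballot and evaluate the rule to see whether it helps.

\bigskip
\noindent\textbf{Cut Rules.}\quad
A cut rule fixes a slate of eligible candidates and holds a two-way vote between each pair of neighbors on the slate.

\begin{definition}
A \emph{cut rule} $g$ is given by a \emph{slate} $c_0<c_1<\cdots<c_r$ of candidates, $r\ge0$, and monotone functions $g_1,\ldots,g_r:\{0,1\}^n\to\{0,1\}$. At a profile $v$, write $y^j=y^{c_{j-1}c_j}(v)$. The $j$th \emph{decision} is $d_j=g_j(y^j)$, and the winner is $c_t$ with $t=d_1+\cdots+d_r$. The profile is \emph{coherent} for $g$ if $d_1\ge d_2\ge\cdots\ge d_r$.
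\end{definition}

At a coherent profile, all decisions point toward the winner. A voter's \emph{position} is the index of her favorite on the slate. By (S2), $y^j_i=1$ exactly if voter $i$'s position is at least $j$, and so $y^1\ge\cdots\ge y^r$. If $g_1\ge\cdots\ge g_r$ pointwise, then every profile is coherent, and $g$ is a \emph{generalized median rule}. These are known to be exactly the strategyproof rules on $D^n$~\cite{Mou80,BGS93,BJ94,Chi97}. We do not impose this nesting, but the usual argument for strategyproofness still works between coherent profiles.

\begin{lemma}\label{l:coherent}
No set of voters can manipulate a cut rule by moving from a coherent profile to a coherent profile.
\end{lemma}

\begin{proofs}
Suppose the winner moves from $c_t$ to $c_{t'}$ with $t'>t$; the other direction is symmetric. Then $d_{t+1}$ changes from $0$ to $1$. Since $g_{t+1}$ is monotone, some member of the set truly prefers $c_t$ to $c_{t+1}$. By (S1) she prefers $c_t$ to $c_{t'}$.
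\end{proofs}

We measure how far a rule $f$ is from behaving coherently by
\[
\Delta(f)=\min_g\ \Pr\bigl[\,v\text{ is incoherent for }g,\text{ or }f(v)\ne g(v)\,\bigr],
\]
where $g$ ranges over all cut rules.

\section{Manipulation of Arbitrary Rules}\label{sec:main}

\subsection{Results}

Our main theorem says that the algorithmic quantity $M(f)$ and the structural quantity $\Delta(f)$ are polynomially related.

\begin{theorem}\label{t:main}
If $\mu_1,\ldots,\mu_n$ are $\beta$-connected, then every rule $f:D^n\to C$ satisfies
\[
\tfrac12M(f)\ \le\ \Delta(f)\ \le\ 21\,n\,m^{7/3}\beta^{-1/2}M(f)^{1/6}.
\]
In particular, some voter has manipulation power at least $\beta^3\Delta(f)^6/(21^6n^6m^{14})$.
\end{theorem}

The proof is deferred to Section~\ref{sec:proof}. It does not use Moulin's theorem, and it recovers that theorem as the case $M(f)=0$. Indeed, under the uniform distribution a strategyproof rule must have $\Delta(f)=0$, so it is a cut rule that is coherent at every profile. The profiles with $y^j=y^{j+1}$ then show that $g_j\ge g_{j+1}$.

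A small value of $M(f)$ says only that \emph{random} lies fail. A clever voter might still find a rare ballot that helps. The next theorem shows that a small change to the rule removes almost all such opportunities, even for coalitions.

\begin{theorem}\label{t:repair}
Let $k\ge1$, $\varepsilon>0$, and $\eta=3n^2m\,\varepsilon^{1/(k+1)}$. If $\Delta(f)\le\varepsilon$, then $f$ is $\eta$-close to a cut rule $g'$ such that
\[
\Pr[\text{some set of at most $k$ voters can manipulate $g'$ at }v]\le\eta.
\]
\end{theorem}

\begin{proofs}
We may assume $\eta<1$. Then $\lambda=2n\varepsilon^{1/(k+1)}$ is less than $1/m$. Let $g$ attain $\Delta(f)$. Let $\ell_i$ and $h_i$ be the least and the greatest positions that voter $i$ takes with probability at least $\lambda$. Let $g'$ move each voter's position to the nearest point of $[\ell_i,h_i]$ and then apply $g$. This amounts to replacing $y^j_i$ by $1$ for $j\le\ell_i$ and by $0$ for $j>h_i$, so $g'$ is a cut rule. Let $B$ be the event that some voter $i$ has a position outside $[\ell_i,h_i]$. Then $\Pr[B]\le nm\lambda$, and so $\Pr[f\ne g']\le\varepsilon+nm\lambda\le\eta$.

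Suppose that $v\notin B$ and that a set $K$ of at most $k$ voters can manipulate $g'$ at $v$. By Lemma~\ref{l:coherent}, some choice of votes for $K$, possibly the sincere one, makes the profile incoherent for $g'$. So there are positions $t_i\in[\ell_i,h_i]$, $i\in K$, which together with the other voters' positions give $d_j=0$ and $d_{j+1}=1$ under $g$, for some $j$. Replace $t_i$ by $h_i$ if $t_i>j$, and by $\ell_i$ otherwise. This leaves $y^{j+1}$ unchanged and does not increase $y^j$, so the profile stays incoherent.

There are at most $(2n)^k$ ways to choose $K$ and one of $\ell_i,h_i$ for each $i\in K$. For each way, the members of $K$ really take these positions with probability at least $\lambda^k$. By independence, the probability that the remaining votes complete them to a profile incoherent for $g$ is at most $\varepsilon/\lambda^k$. Hence the probability in the theorem is at most $nm\lambda+(2n)^k\varepsilon/\lambda^k\le\eta$.
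\end{proofs}

Taking $\varepsilon=(\eta/(3n^2m))^{k+1}$ in the two theorems gives the promised dichotomy.

\begin{corollary}\label{c:shield}
Let $\mu_1,\ldots,\mu_n$ be $\beta$-connected, let $k\ge1$, and let $0<\eta<1$. For every rule $f$, at least one of the following holds.
\begin{enumerate}
\item Some voter gains from one random ballot with probability at least
\[
\frac{\beta^3}{21^6n^6m^{14}}\Bigl(\frac{\eta}{3n^2m}\Bigr)^{6(k+1)}.
\]
\item $f$ is $\eta$-close to a cut rule at which, with probability at least $1-\eta$, no set of at most $k$ voters has any manipulation.
\end{enumerate}
\end{corollary}

Fix $k$, let $1/\eta$ and $1/\beta$ be polynomially bounded, and suppose that $f$ can be evaluated and the $\mu_i$ can be sampled in polynomial time. In the first case a polynomial-time attack succeeds with inverse-polynomial probability. In the second case $f$ may still have well-hidden manipulations, but it elects nearly the same winners as a rule that has almost nothing to hide. So on these electorates, whatever behavior a rule can protect by computational hardness can be protected, up to a small error, without it.

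For anonymous rules the description becomes concrete. A \emph{quota rule} is a cut rule in which $g_j(y)=1$ exactly if $|y|\ge q_j$, where $|y|$ is the number of ones in $y$ and $0\le q_j\le n+1$. Put $q_0=0$ and $q_{r+1}=n+1$. If the quotas are nondecreasing, the rule takes the median of the voters' favorites on the slate and of $n+1$ phantom voters, $q_{j+1}-q_j$ of whom sit at $c_j$. These are Moulin's anonymous rules. A general quota rule may thus be viewed as a median with a \emph{signed} number of phantoms at each candidate.

\begin{corollary}\label{c:anon}
Let all voters have the same $\beta$-connected distribution, and let $f$ be anonymous. There is a quota rule that is coherent and agrees with $f$ with probability at least $1-3m\Delta(f)$, and so with probability at least $1-63\,n\,m^{10/3}\beta^{-1/2}M(f)^{1/6}$.
\end{corollary}

\begin{proofs}
Let $g$ attain $\varepsilon=\Delta(f)$, and fix $j$. The decision $g_j(y^j)$ differs from the indicator of $f(v)\ge c_j$ with probability at most $\varepsilon$. That indicator is symmetric in the voters, so permuting the voters at random changes $g_j(y^j)$ with probability at most $2\varepsilon$. Let $\rho(s)$ be the fraction of vectors with $s$ ones on which $g_j$ is $1$. We have just shown that $\mathbb E[2\rho(1-\rho)]\le2\varepsilon$, where $\rho$ is evaluated at $|y^j|$. As $g_j$ is monotone, $\rho$ is nondecreasing. Let $q_j$ be the least $s$ with $\rho(s)\ge1/2$, or $n+1$ if there is none. The quota $q_j$ disagrees with $g_j(y^j)$ with probability $\mathbb E[\min\{\rho,1-\rho\}]\le2\varepsilon$. Summing over $j$ gives a total error of at most $\varepsilon+2(m-1)\varepsilon$.
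\end{proofs}

Theorem~\ref{t:main} fails without some condition on the distributions. Let two voters each be uniform on the three votes $1\succ2\succ3$, $2\succ1\succ3$, and $3\succ2\succ1$. Elect $3$ if it is the first voter's peak. Otherwise elect $2$ if both voters prefer $2$ to $1$, and elect $1$ if not. The second voter affects only a monotone choice between $1$ and $2$. The first voter gets her peak, except when her peak is $2$ and no report of hers can elect it, and then she gets her second choice. So $M(f)=0$. A cut rule that is coherent and agrees with $f$ on all nine profiles has slate $1,2,3$, so $y^{12}$ determines whether its winner is $1$. But if the second vote is $1\succ2\succ3$, the first votes $2\succ1\succ3$ and $3\succ2\succ1$ give the same $y^{12}$ and the winners $1$ and $3$. Hence $\Delta(f)\ge1/9$.

\subsection{The Deferred Proof of Theorem~\ref{t:main}}\label{sec:proof}

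The first inequality is easy. If $g$ attains $\Delta(f)$, then with probability at least $1-2\Delta(f)$ both $v$ and $(u,v_{-i})$ are coherent for $g$ and have the same winner under $f$ as under $g$. In that event Lemma~\ref{l:coherent} shows that $u$ is not a manipulation.

We turn to the second inequality. The classical proofs pass through profiles in which all voters have specially chosen preferences. Such profiles are exponentially unlikely, so a small $M(f)$ tells us nothing about them. Our plan is different. When all votes but one are fixed, the remaining voter essentially picks her favorite from a menu. When all but two are fixed, their menus fit together. This local consistency lets us lift $f$ to a map into a tree whose vertices are labeled by candidates. A correlation inequality then shows that the lifted map is concentrated on a single path of the tree, and that path is the slate.

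Let $\delta$ be any positive number with $\delta\ge M(f)$. We prove the bound with $\delta$ in place of $M(f)$, which suffices. Put
\[
\theta=(\delta/m)^{1/3},\qquad \kappa=m\theta=\delta/\theta^2,\qquad E=26n^2\kappa/\beta .
\]
Since $4\sqrt{26}<21$, it is enough to show that
\begin{equation}\label{e:goal}
\Delta(f)\le4m^2\sqrt E.
\end{equation}
We may assume that the right side is less than $1$. Then $E<1/256$ and $\theta<1/m$.

An \emph{$i$-line} is the set of profiles with a given value of $v_{-i}$. Its \emph{menu} is
\[
A_i(v_{-i})=\bigl\{c\in C:\ \Pr\nolimits_{u\sim\mu_i}[f(u,v_{-i})=c]\ge\theta\bigr\},
\]
which is nonempty because $\theta<1/m$.

\begin{lemma}\label{l:one}
For each $i$, $\Pr[f(v)\ne\fav(v_i,A_i(v_{-i}))]\le2\kappa$.
\end{lemma}

\begin{proofs}
The winner lies outside the menu with probability at most $m\theta=\kappa$. If it lies in the menu but is not voter $i$'s favorite there, then a random ballot elects that favorite with probability at least $\theta$. So this second case has probability at most $\delta/\theta\le\kappa$.
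\end{proofs}

Next fix two voters $i\ne j$. For a given value of the other votes $v_{-ij}$, write $f(u,w)$ for the winner when $i$ votes $u$ and $j$ votes $w$, write $A(w)$ for voter $i$'s menu when $j$ votes $w$, and let
\[
Y=\bigl\{c\in C:\ \Pr\nolimits_{u\sim\mu_i,\,w\sim\mu_j}[f(u,w)=c]\ge\theta^2\bigr\}.
\]
The set $Y$ depends only on $v_{-ij}$, and it treats the two voters symmetrically. Call the pair of profiles $(u,w),(u',w)$ a \emph{good side} if its winners $p=f(u,w)$ and $q=f(u',w)$ belong to $A(w)$ and
\[
A(w)\cap[p,q]=Y\cap[p,q].
\]
Here $[p,q]$ is the set of candidates weakly between $p$ and $q$, in whichever order they lie. Good sides in direction $j$ are defined in the same way. The next lemma is the only place where connectedness is used.

\begin{lemma}\label{l:two}
If $v_{-ij}$, $u,u'\sim\mu_i$, and $w\sim\mu_j$ are drawn independently, then $(u,w),(u',w)$ is a good side with probability at least $1-13\kappa/\beta$.
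\end{lemma}

\begin{proofs}
By Lemma~\ref{l:one}, except with probability $4\kappa$ we have $p=\fav(u,A(w))$ and $q=\fav(u',A(w))$. If $c\notin Y$, then Markov's inequality gives $\Pr_w[c\in A(w)]\le\theta$. So $A(w)\subseteq Y$ except with probability $\kappa$.

Call a pair $a<b$ of consecutive members of $A(w)$ a \emph{hole} if some member of $Y$ lies strictly between them. If the three events above hold and the side is not good, then there is a hole $(a,b)$ within $[p,q]$. By (S2), $u$ and $u'$ then rank $a$ and $b$ oppositely. Let $F$ be the event that $u$ and $u'$ rank the ends of some hole oppositely. It remains to show that $\Pr[F]\le8\kappa/\beta$.

Fix $v_{-ij}$ and $w$. For each hole $(a,b)$, choose $c\in Y$ with $a<c<b$, and name the ends $\lo$ and $\hi$ so that $\hi\succ_w\lo$. Let
\[
W_{ab}=\{u\in D:\ c\succ_u\lo\succ_u\hi\}.
\]
By (S3), a vote in $W_{ab}$ has its peak strictly between $a$ and $b$. So these sets are disjoint for different holes, and $\fav(u,A(w))=\lo$ for $u\in W_{ab}$. Let $W$ be their union. By connectedness,
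\[
\Pr[F\mid v_{-ij},w]\le\sum_{\text{holes }(a,b)}2\mu_i(a\succ b)\mu_i(b\succ a)\le\frac2\beta\,\mu_i(W).
\]
Let $B$ be the event, over $v_{-ij}$, $w$, and $u$, that $u\in W$ and $f(u,w)=\fav(u,A(w))$. By Lemma~\ref{l:one}, $\Pr[u\in W]\le\Pr[B]+2\kappa$.

Suppose $B$ occurs, with $u\in W_{ab}$, so that $f(u,w)=\lo$. Draw fresh votes $\tilde u\sim\mu_i$ and $\tilde w\sim\mu_j$. Since $c\in Y$, we have $f(\tilde u,\tilde w)=c$ with probability at least $\theta^2$. When this happens, let $x=f(u,\tilde w)$.
\begin{description}
\item[Case 1:] $c\succ_u x$. Voter $i$ gains at $(u,\tilde w)$ by reporting $\tilde u$.
\item[Case 2:] $x\succeq_u c$. By (S3), $a<x<b$. The single-peaked vote $w$ cannot rank $x$ below both $a$ and $b$, so $x\succ_w\lo$. Voter $j$ gains at $(u,w)$ by reporting $\tilde w$.
\end{description}
Unconditionally, these two gains have probabilities $M_i(f)$ and $M_j(f)$. Thus $\theta^2\Pr[B]\le2\delta$, that is, $\Pr[B]\le2\kappa$. It follows that $\Pr[F]\le(2/\beta)\cdot4\kappa$.
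\end{proofs}

We now pass from two voters to all voters. Let $T$ be the tree, with vertices labeled by candidates, in which a vertex labeled $c$ has exactly one neighbor with each label other than $c$. This is the universal cover of the complete graph on $C$, and it is infinite if $m\ge3$. An \emph{increasing path} is a path of $T$, possibly a single vertex, along which the labels strictly increase. If $x$ has label $c$ and $c\in S\subseteq C$, there is a unique increasing path $P(x,S)$ through $x$ whose set of labels is $S$. Every vertex $x'$ on it satisfies $P(x',S)=P(x,S)$. For an increasing path $P$ and a vote $u$, let $\fav(u,P)$ be the vertex of $P$ whose label $u$ ranks highest.

\begin{lemma}\label{l:lift}
There are a map $\varphi$ from $D^n$ to the vertices of $T$, and an increasing path $P_i(v_{-i})$ for each $i$-line, such that $\varphi(v)$ always has label $f(v)$ and
\[
\sum_{i=1}^n\Pr\bigl[\varphi(v)\ne\fav(v_i,P_i(v_{-i}))\bigr]\le E.
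\]
\end{lemma}

\begin{proofs}
Let $v$ and $v'$ lie on a common $i$-line with menu $A$, and let $x$ have label $f(v)$. The \emph{transport} of $x$ from $v$ to $v'$ is the vertex labeled $f(v')$ on $P(x,A\cup\{f(v),f(v')\})$. It depends on $A$ only through $A\cap[f(v),f(v')]$. Transport has two properties.
\begin{enumerate}
\item[(a)] Suppose three profiles lie on one $i$-line and all three winners belong to its menu $A$. Then transporting $x$ from the first to the second and on to the third gives the same vertex as transporting it directly, since all the moves stay on $P(x,A)$.
\item[(b)] Suppose all four sides of a square $(u,w),(u',w),(u,w'),(u',w')$ are good. Then transporting $x$ from a corner to the opposite corner gives the same vertex along either route. Indeed, all four winners belong to $Y$, and all the moves stay on $P(x,Y)$, which has only one vertex with each label.
\end{enumerate}

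Choose a random profile $z$ and a vertex $x_z$ labeled $f(z)$. For a profile $v$, define the hybrids $h^j(v)=(v_1,\ldots,v_j,z_{j+1},\ldots,z_n)$, $0\le j\le n$. Transport $x_z$ along $z=h^0(v),h^1(v),\ldots,h^n(v)=v$. Let $x^j(v)$ be the vertex reached at $h^j(v)$, and let $\varphi(v)=x^n(v)$. This vertex has label $f(v)$.

Fix $i$, draw $v$ and $u\sim\mu_i$ independently of each other and of $z$, and put $v'=(u,v_{-i})$. We show that, with high probability, for all $j\ge i$ the vertex $x^j(v')$ is the transport of $x^j(v)$ from $h^j(v)$ to $h^j(v')$.

The hybrids of $v$ and $v'$ agree up to $h^{i-1}$. The profiles $h^{i-1}(v)$, $h^i(v)$, and $h^i(v')$ lie on one $i$-line, and each is distributed as a random profile. By Lemma~\ref{l:one} and (a), the claim holds for $j=i$ except with probability $6\kappa$. For $j>i$, the profiles
\[
h^{j-1}(v),\quad h^{j-1}(v'),\quad h^j(v),\quad h^j(v')
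\]
form a square in directions $i$ and $j$. The votes that define it are independent, so each side is distributed as in Lemma~\ref{l:two}. Except with probability $52\kappa/\beta$ all four sides are good, and then (b) carries the claim from $j-1$ to $j$.

Let $A=A_i(v_{-i})$. Except with a further probability of $4\kappa$, we have $f(v)\in A$ and $f(v')=\fav(u,A)$. Together with the claim for $j=n$, this gives
\begin{equation}\label{e:line}
\varphi(u,v_{-i})=\fav\bigl(u,\,P(\varphi(v),A\cup\{f(v)\})\bigr).
\end{equation}
Summed over $i$, the probabilities that (\ref{e:line}) fails are at most
\[
10n\kappa+\binom n2\frac{52\kappa}\beta\le E.
\]
Fix a value of $z$ for which this bound holds. On each $i$-line, fix a value of $v_i$ that minimizes the probability over $u$ that (\ref{e:line}) fails, and let $P_i(v_{-i})$ be the path that appears in (\ref{e:line}) for this value.
\end{proofs}

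Deleting an edge splits $T$ in two. The next lemma shows that the side on which $\varphi(v)$ falls is nearly the result of a monotone two-way vote.

\begin{lemma}\label{l:edge}
Let $e$ be an edge of $T$ whose ends have labels $a<b$. Let $H_e(v)$ be $1$ if $\varphi(v)$ lies on the same side of $e$ as the end labeled $b$, and $0$ otherwise. There is a monotone $g_e:\{0,1\}^n\to\{0,1\}$ with
\[
\Pr[H_e(v)\ne g_e(y^{ab}(v))]\le2E.
\]
\end{lemma}

\begin{proofs}
Write $H=H_e$ and $y=y^{ab}$, and let $\|\psi\|=\mathbb E|\psi(v)|$. Define $H^{(i)}$ like $H$, but with $\fav(v_i,P_i(v_{-i}))$ in place of $\varphi(v)$. By Lemma~\ref{l:lift}, $\sum_i\|H-H^{(i)}\|\le E$. On an $i$-line whose path does not contain $e$, the function $H^{(i)}$ is constant. On an $i$-line whose path contains $e$, it equals $y_i$, by (S2).

We define an operator $S_i$ on functions $\psi:D^n\to[0,1]$, separately on each $i$-line. Let $\bar\psi$ be the $\mu_i$-mean of $\psi$ on the line. If the bit $y_i$ is almost surely constant, let $S_i\psi=\bar\psi$ on the line. Otherwise, let $\psi_0$ and $\psi_1$ be the means conditioned on $y_i=0$ and on $y_i=1$, and let
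\[
S_i\psi=\begin{cases}\min\{\psi_0,\bar\psi\}&\text{where }y_i=0,\\ \max\{\psi_1,\bar\psi\}&\text{where }y_i=1.\end{cases}
\]
That is, the two conditional means are kept if they are in the right order and are pooled if they are not. The operator preserves means, and $\psi\le\psi'$ implies $S_i\psi\le S_i\psi'$. Hence
\[
\mathbb E(S_i\psi-S_i\psi')^+\le\mathbb E\bigl(S_i\max\{\psi,\psi'\}-S_i\psi'\bigr)=\mathbb E(\psi-\psi')^+,
\]
and by symmetry $\|S_i\psi-S_i\psi'\|\le\|\psi-\psi'\|$. Also $S_iH^{(i)}=H^{(i)}$ almost surely, so $\|H-S_iH\|\le2\|H-H^{(i)}\|$. Put $\psi^*=S_n\cdots S_1H$. Since
\[
\|H-S_i\cdots S_1H\|\le\|H-S_iH\|+\|H-S_{i-1}\cdots S_1H\|,
\]
induction gives $\|H-\psi^*\|\le2E$.

The output of $S_i$ depends on $v_i$ only through $y_i$, and is nondecreasing in $y_i$. For $j\ne i$, the operator $S_j$ preserves this property, because it acts in the same order-preserving way on every $j$-line. So $\psi^*$ is a monotone function of $y$. For $t$ uniform in $(0,1)$, the indicator of $\psi^*>t$ differs from $H$ with probability $\|H-\psi^*\|$. A best value of $t$ gives $g_e$.
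\end{proofs}

A \emph{branch} at a vertex $x$ is a component of $T-x$. It is \emph{rising} if the neighbor of $x$ in it has a larger label than $x$, and \emph{falling} otherwise. The \emph{mass} of a set of vertices is the probability that $\varphi(v)$ lies in it. Put $\sigma=4\sqrt E$, so that $\sigma<1/4$.

\begin{lemma}\label{l:branch}
At each vertex of $T$, at most one rising branch and at most one falling branch have mass greater than $\sigma$.
\end{lemma}

\begin{proofs}
Let $x$ have label $c$, and suppose that two rising branches have mass greater than $\sigma$. Let them be entered by edges $e$ and $e'$ leading to labels $b<b'$. The events $H_e=1$ and $H_{e'}=1$ are disjoint. Let $G$ and $G'$ be the events $g_e(y^{cb})=1$ and $g_{e'}(y^{cb'})=1$. By Lemma~\ref{l:edge}, $\Pr[G\cap G']\le4E$, while each of $G$ and $G'$ has probability greater than $\sigma-2E\ge2\sqrt E$.

By (S1), $y^{cb'}_i\le y^{cb}_i$ for each $i$. So both bits are nondecreasing functions of their sum, and $G$ and $G'$ are increasing events in the $n$ independent variables $y^{cb}_i+y^{cb'}_i$. Harris's inequality~\cite{Har60} states that increasing events in independent real variables are nonnegatively correlated. Thus $\Pr[G\cap G']\ge\Pr[G]\Pr[G']>4E$, a contradiction. The argument for falling branches is the mirror image.
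\end{proofs}

We can now prove (\ref{e:goal}). The map $\varphi$ has finite image, so there is a vertex at which every branch has mass at most $1/2$. Root $T$ at such a vertex, and let $Q$ be the set of vertices whose subtrees have mass greater than $\sigma$. This is a finite subtree containing the root. Each edge of $Q$ has mass greater than $\sigma$ on both of its sides, since the side containing the root has mass at least $1/2$. By Lemma~\ref{l:branch}, each vertex of $Q$ has at most one neighbor in $Q$ with a larger label and at most one with a smaller label. Hence $Q$ is an increasing path $x_0,\ldots,x_r$, with labels $c_0<\cdots<c_r$.

At most $m(m-1)$ edges leave $Q$, and each leads to a subtree of mass at most $\sigma$. So $\Pr[\varphi(v)\notin Q]\le m(m-1)\sigma$. Let $e_j$ be the edge from $x_{j-1}$ to $x_j$, and let $g$ be the cut rule with slate $c_0,\ldots,c_r$ and functions $g_j=g_{e_j}$. Except with probability
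\[
m(m-1)\sigma+2(m-1)E\le4m^2\sqrt E,
\]
we have $\varphi(v)=x_t$ for some $t$, and $d_j=H_{e_j}(v)$ for all $j$. In that event $d_j=1$ exactly for $j\le t$. So $v$ is coherent and $g(v)=c_t=f(v)$. This proves (\ref{e:goal}), and with it Theorem~\ref{t:main}.\hfill$\Box$

\section{Distance from Strategyproofness}\label{sec:distance}

On the unrestricted domain, a rule that is rarely manipulable is polynomially close to a strategyproof rule~\cite{MR15}. One might expect that the cut rules of Theorem~\ref{t:main} could likewise be replaced by generalized medians. They cannot, even in the two standard models. The counterexample lets a wing of the electorate win with slightly less than half of the votes. Both wings can reach that quota only if centrists are unusually scarce, which almost never happens. But a strategyproof rule has to get those profiles right as well, and doing so forces it to change many ordinary outcomes.

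\begin{theorem}\label{t:negative}
Let all voters follow the uniform distribution on $D$, or let all follow the random-peak distribution. Let $m$ be odd and sufficiently large, let $\gamma$ be the probability that a vote's peak is the middle candidate, and let $n=\lceil\gamma^{-2}\rceil$. There is an anonymous, Pareto-efficient, polynomial-time rule $f$ such that
\begin{enumerate}
\item $\Pr[\text{some voter can manipulate $f$ at }v]\le e^{-1/(10\gamma)}$, and
\item $\Pr[f(v)\ne h(v)]\ge1/8$ for every strategyproof rule $h$.
\end{enumerate}
In the uniform model $\gamma=\Theta(m^{-1/2})$, and in the random-peak model $\gamma=1/m$.
\end{theorem}

\begin{proofs}
In the uniform model the peak is one plus the number of L's among $m-1$ fair coins, which gives the value of $\gamma$. Both models are symmetric under reversal of the axis. All limits below are for $m\to\infty$, so that $\gamma\to0$ and $\gamma^2n\to1$.

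Let $c=(m+1)/2$, $a=c-1$, $b=c+1$, and $q=\lceil(\frac12-\frac\gamma4)n\rceil$. Let $L$ and $R$ be the sets of voters whose peaks lie to the left and to the right of $c$. Let $g$ be the quota rule with slate $a,c,b$ in which $d_1=0$ exactly if $|L|\ge q$, and $d_2=1$ exactly if $|R|\ge q$. It has $2q-n-1<0$ phantoms at $c$. Let $f(v)$ be the candidate nearest to $g(v)$ among those weakly between the leftmost and the rightmost peak. Then $f$ is anonymous and Pareto-efficient, and $f(v)=g(v)$ whenever some voter has peak $c$.

Let $N$ be the number of voters with peak $c$, and let $G$ be the event $N\ge n-2q+2$. We have $0\le n-2q\le\gamma n/2$ and $\mathbb E N=\gamma n\ge1/\gamma$. The Chernoff bound gives
\[
1-\Pr[G]\le\Pr[N\le\gamma n/2+1]\le e^{-(1/8-o(1))\gamma n}\le e^{-1/(10\gamma)}.
\]
If $v\in G$, then at $v$ and at every profile differing from it in one vote we have $N\ge1$ and $|L|+|R|<2q$. These profiles are coherent for $g$, and $f$ agrees with $g$ on them. Part~1 follows from Lemma~\ref{l:coherent}.

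For part~2, let $\Phi$ be the standard normal distribution function. The variables $|L|$ and $|R|$ are binomial with parameters $n$ and $(1-\gamma)/2$, so $q$ lies $1/2+o(1)$ standard deviations above their mean. On $G$, the winner is $a$ exactly if $|L|\ge q$, and is $b$ exactly if $|R|\ge q$. So $f$ elects each of $a$ and $b$ with probability tending to $1-\Phi(1/2)>0.3$, and elects $c$ with probability tending to $2\Phi(1/2)-1>0.38$.

Let $h$ be strategyproof. If it never elects one of $a,c,b$, we are done. Otherwise, by the remark after Theorem~\ref{t:main}, $h$ is a cut rule that is coherent everywhere and has $a,c,b$ on its slate. So there are families $\mathcal A$ and $\mathcal B$ of sets of voters such that $h(v)\le a$ exactly if $L\in\mathcal A$, and $h(v)\ge b$ exactly if $R\in\mathcal B$. For any set $S$ of voters, a profile with $L=S$ and $R=\overline S$ shows that $S\notin\mathcal A$ or $\overline S\notin\mathcal B$.

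For each $S$ with $q\le|S|\le n-q$, let $F_S$ be the event $L=S$ if $S\notin\mathcal A$, and the event $R=\overline S$ otherwise. On $F_S\cap G$ the rules $f$ and $h$ disagree. Each profile lies in at most two of the events $F_S$, and a profile in $G$ lies in at most one. Therefore
\[
\Pr[f\ne h]\ge\sum_S\Pr[F_S]-2(1-\Pr[G]).
\]
Both $|S|$ and $|\overline S|$ are at most $(\frac12+\frac\gamma4)n$, so
\[
\Pr[F_S]\ge2^{-n}(1-\gamma^2)^{n/2}\Bigl(\frac{1-\gamma}{1+\gamma}\Bigr)^{\gamma n/4}=(e^{-1}+o(1))\,2^{-n}.
\]
The number of sets $S$ in the sum is $(2\Phi(1/2)-1+o(1))2^n$. Since $0.38/e>1/8$, part~2 follows.
\end{proofs}

This example needs a growing number of candidates. For fixed $m$, Theorem~\ref{t:main} combines with a known removal lemma to give closeness to Moulin's rules. We use the following form of a result of Lifshitz, which builds on work of Friedgut and Regev~\cite{FR18}.

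\begin{theorem}[{\cite[Section~2]{Lif20}}]\label{t:lifshitz}
For each $\eta>0$ there is a $\zeta>0$ such that the following holds for all $n$. Let $\eta<q<p<1-\eta$ with $p-q>\eta$. Let $x,y\in\{0,1\}^n$ be random, with the pairs $(x_i,y_i)$ independent, $x_i\le y_i$, $\Pr[x_i=1]=q$, and $\Pr[y_i=1]=p$. If $F,G:\{0,1\}^n\to\{0,1\}$ satisfy $\Pr[F(x)>G(y)]<\zeta$, then there is a monotone $H:\{0,1\}^n\to\{0,1\}$ with $\Pr[F(x)>H(x)]<\eta$ and $\Pr[H(y)>G(y)]<\eta$.
\end{theorem}

\begin{theorem}\label{t:fixed}
Fix $m$, fix $\varepsilon>0$, and let all voters follow a fixed distribution $\mu$ that gives each vote in $D$ positive probability. There is a $\xi>0$ such that, for all $n$, every rule $f$ with $M(f)<\xi/n^6$ is $\varepsilon$-close to a strategyproof rule.
\end{theorem}

\begin{proofs}
Choose $\eta>0$ smaller than $\varepsilon/(2m^2)$ and smaller than the probability of each peak, and take $\zeta$ from Theorem~\ref{t:lifshitz}. As $\mu$ is $\beta$-connected for some $\beta>0$, Theorem~\ref{t:main} gives a $\xi$ for which the hypothesis implies $\Delta(f)<\min\{\zeta,\varepsilon/2\}$. Let $g$ attain $\Delta(f)$.

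The probabilities $\mu(c_j\succ c_{j-1})$ lie in $(\eta,1-\eta)$ and decrease by more than $\eta$ from each $j$ to the next. For $j<l$ we have $y^l\le y^j$ and $\Pr[g_l(y^l)>g_j(y^j)]<\zeta$. So there are monotone functions $H_{jl}$ with
\[
\Pr[g_l(y^l)>H_{jl}(y^l)]<\eta\quad\text{and}\quad\Pr[H_{jl}(y^j)>g_j(y^j)]<\eta.
\]
Put $H_{jj}=g_j$ and $g'_t=\max_{l\ge t}\min_{j\le t}H_{jl}$. These functions are monotone and $g'_1\ge\cdots\ge g'_r$. By Lemma~\ref{l:coherent} they define a strategyproof rule $g'$ on the same slate. If $g'_t(y^t)<g_t(y^t)$, then $H_{jt}(y^t)<g_t(y^t)$ for some $j<t$. If $g'_t(y^t)>g_t(y^t)$, then $H_{tl}(y^t)>g_t(y^t)$ for some $l>t$. Hence $\Pr[g\ne g']\le m^2\eta<\varepsilon/2$.
\end{proofs}

\section{Related Work}\label{sec:related}

Our starting point is the paper of Faliszewski et al.~\cite{FHHR11}, which followed Walsh~\cite{Wal07} in asking which complexity shields survive single-peakedness. Later work treated bribery and all scoring protocols with a fixed number of candidates~\cite{BBHH15}, as well as nearly single-peaked electorates~\cite{FHH14}; see the survey~\cite{ELP22}. Those results are worst-case results about particular rules or families of rules. They give exact algorithms, and they cover control, which we do not study.

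The closest results in form are the quantitative Gibbard--Satterthwaite theorems. Friedgut et al.~\cite{FKKN11} handled three candidates, and Isaksson, Kindler, and Mossel~\cite{IKM12} handled neutral rules for any number of candidates. Mossel and R\'acz~\cite{MR15} showed that any rule $\varepsilon$-far from strategyproof is manipulable at a fraction at least $\varepsilon^{15}/(10^{39}n^{67}m^{166})$ of all profiles of rankings. We take the notion of manipulation power, and the idea of using Harris's inequality, from~\cite{FKKN11}. Restricting a rule to one or two voters is central to~\cite{IKM12,MR15}. We know of no earlier quantitative version of Moulin's theorem.

The exact theory is due to Moulin~\cite{Mou80}, with extensions in~\cite{BGS93,BJ94,Chi97,Wey11}. Describing generalized medians by one two-way vote per cut goes back to Barber\`a, Gul, and Stacchetti~\cite{BGS93}, and is the case of the line in Nehring and Puppe's voting by issues~\cite{NP07}. Our menus are a statistical version of option sets~\cite{BP90}. Connectedness is a quantitative relative of the richness condition under which Achuthankutty and Roy~\cite{AR18} extend Moulin's theorem to subdomains. Mass\'o and Moreno de Barreda~\cite{MM11} show that smaller domains can admit additional strategyproof rules. The example in Theorem~\ref{t:negative} is of a different kind, as every single-peaked vote has positive probability in it.

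Two of our tools have antecedents outside voting. The proof of Lemma~\ref{l:lift} adapts the cone argument for coboundary expansion~\cite{LM06,Gro10}; its connection with approximate covering maps is developed by Dinur and Meshulam~\cite{DM22}. The proof of Lemma~\ref{l:edge} is a version of the coordinate-by-coordinate repair used in monotonicity testing~\cite{GGLRS00}, together with an observation of Crandall and Tartar~\cite{CT80} on order-preserving maps. Finally, Theorem~\ref{t:fixed} is related to approximate judgment aggregation~\cite{Neh13,Fil26}. That literature assumes that decisions are made, at least approximately, issue by issue. Theorem~\ref{t:main} derives such a structure from incentives.

\section{Conclusions and Future Directions}\label{sec:conclusions}

On connected random single-peaked electorates, every rule that withstands random lies is close to a cut rule that is rarely incoherent. Such a rule owes its safety to the scarcity of manipulations, and not to the difficulty of finding them. Moulin's strategyproof rules are only part of this class, and the remainder includes anonymous and efficient rules that are far from all of them.

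Several questions remain. We have not optimized the exponents in Theorem~\ref{t:main}, and we do not know the correct dependence on $n$. Our attack redraws a whole ballot, and one could ask whether swapping two adjacent candidates suffices in the uniform model. Corollary~\ref{c:shield} gives polynomial bounds only for coalitions of bounded size, and our proof relies on the independence of the voters. Finally, it would be valuable to have analogues for preferences that are single-peaked on trees or in several dimensions. There a rule may confine itself to candidates among which preferences are unrestricted, so such a theorem would have to contain a quantitative Gibbard--Satterthwaite theorem as well as ours.

\end{document}
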